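\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\del}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ipb}[2]{\langle #1,#2\rangle_{\partial\Omega}}
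\newcommand{\step}[1]{\par\medskip\noindent\underline{#1:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Relativistic liquid bodies]{A short existence proof for dynamical relativistic liquid bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oliynyk's local-in-time existence theorem for relativistic liquid bodies in vacuum, in its original function spaces. We solve one symmetric wave system for the fluid acceleration, and recover the Euler equations from the energy identity for Maxwell's equations.
\end{abstract}

\maketitle

\section{Introduction}

A liquid body in vacuum has a free boundary on which the pressure vanishes while the density does not. The Taylor sign condition yields energy estimates for such a body, but the obvious iteration schemes lose derivatives. In the relativistic setting this difficulty was first overcome by Oliynyk \cite[Theorem 7.1]{O19}. He proved local-in-time existence without derivative loss, on a prescribed spacetime, with vorticity, and for a general barotropic equation of state.

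His proof has two parts. One solves a system of wave equations with acoustic boundary conditions, coupled to a Dirichlet problem for the enthalpy and to transport equations for a coframe. The other shows that the ten families of constraints used to derive this system propagate. In this article we prove the same theorem, with the same regularity, by a much shorter argument. The statement is Theorem \ref{main}. We keep the division into two parts, and make three changes.
\begin{enumerate}[(i)]
\item The only unknown is the acceleration. The flow is obtained from it by an ordinary differential equation, and the density from conservation of mass. No wave equation for the enthalpy has to be solved.
\item The only constraint in the interior is the residual $E$ of the momentum equation. The evolution equation we impose \emph{is} Maxwell's equation for the potential $E$, so constraint propagation is a single energy identity. Read as an equation for the acceleration, it becomes a symmetric, pointwise coercive wave system after multiplication by an explicit matrix.
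\item The acoustic boundary term is $P\omega$, where $P$ is a time-independent projection and $\omega$ is defined throughout the body. We estimate $\omega$ in place of the second time derivative of the acceleration. The linear theory then has no commutators on the boundary, and needs no sign condition on lower order terms. In particular, these terms never have to be computed.
\end{enumerate}
The only results that we quote are standard facts on Sobolev spaces and $H^2$ regularity for the Neumann problem.

\subsection{Related and prior work}
For non-relativistic compressible liquids, existence is due to Lindblad \cite{L05}, who used Nash--Moser iteration. See \cite{CHS} for a proof without derivative loss, and \cite{LZ} for a recent low regularity theory. Trakhinin \cite{T09} applied Nash--Moser iteration to relativistic liquids in Minkowski space.

Two other approaches have appeared since \cite{O19}. Miao, Shahshahani and Wu \cite{MSW} treat irrotational liquids in Minkowski space whose sound speed is that of light, and outline the general barotropic case. They couple a wave equation for the velocity, with a dynamic boundary condition, to Dirichlet problems for the enthalpy and its material derivative. The resulting boundary terms are controlled by further multiplier identities. This method has been extended to the Einstein--Euler equations \cite{HHM,MS}, which we do not consider. Ginsberg and Lindblad \cite{GL} use tangential smoothing, for data in $H^r$, $r\geq 10$, and sound speed close to that of light. All of these theorems are stated at higher regularity than that of \cite{O19}.

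The work closest to ours is \cite{O17,O19}. From it we take the function spaces, and the idea of a wave system for the acceleration in which only the tangential components carry an acoustic boundary term. The use of antisymmetric terms in the flux and of Maxwell's equations in constraint propagation is also found there. Differentiating the Euler equations along the flow to expose their hyperbolicity goes back to Wu \cite{W99}; see also \cite{CL}. The constraint propagation approach to fluid bodies goes back to Friedrich \cite{F98}. Our linear theory follows the classical pattern of time differentiation combined with elliptic regularity \cite{DH,K93}, and starts from a Galerkin construction as in \cite{MSW,O17}.

\subsection{Initial boundary value problem for relativistic liquid bodies}
Let $n\geq 2$; the physical case is $n=3$. As in \cite[Theorem 7.1]{O19}, we work in coordinates. Thus $g$ is a smooth Lorentzian metric on an open subset of $\Rbb^{n+1}$, with connection $\nabla$, and the fluid particles are labelled by a bounded open set $\Omega\subset\Rbb^n$ with smooth boundary. We write
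\[
\Omega_T=[0,T]\times\Omega,\qquad \Gamma_T=[0,T]\times\del\Omega .
\]
The equation of state $\rho=\rho(p)$ is smooth on $\Rbb$, with $\rho(0)>0$ and $1\leq\rho'\leq s_0^{-2}$ for some $s_0>0$. The sound speed is $c=(\rho')^{-1/2}\leq 1$.

The unknowns are an embedding $\phi$ of $\Omega_T$ into spacetime, the velocity $v$, with $g(v,v)=-1$, and the pressure $p$. They are functions of $(t,y)\in\Omega_T$, and their spacetime derivatives are computed through $\phi$ by the chain rule. The equations are
\begin{align}
\nabla_v\rho+(\rho+p)\Div v&=0&&\text{in $\Omega_T$},\label{eul1}\\
(\rho+p)\nabla_v v^\mu+(g^{\mu\kappa}+v^\mu v^\kappa)\nabla_\kappa p&=0&&\text{in $\Omega_T$},\label{eul2}\\
\del_t\phi&=v&&\text{in $\Omega_T$},\label{eul3}\\
p&=0&&\text{on $\Gamma_T$}.\label{eul4}
\end{align}
By \eqref{eul3}, $v$ is tangent to the free boundary $\phi(\Gamma_T)$. If $\mathbf n$ is the outward unit normal of this boundary, the Taylor sign condition reads
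\begin{equation}\label{taylor}
-\nabla_{\mathbf n}p\geq c_p>0\quad\text{on $\Gamma_T$}.
\end{equation}

\subsection{Overview}
Section \ref{prelim} fixes notation, and Section \ref{wave} derives the wave formulation. In Section \ref{prop} we show that its solutions satisfy the constraints, and in Section \ref{exist} we solve it. The main theorem follows in Section \ref{euler}. The appendices contain the calculus inequalities and the linear elliptic and hyperbolic theory.

\section{Preliminaries}\label{prelim}

\subsection{Indices and derivatives}
Greek indices run from $0$ to $n$, and uppercase Latin indices from $1$ to $n$. Repeated indices are summed. On $\Omega_T$ we write $\del_0=\del_t$, $D=(\del_I)$ and $\del=(\del_\alpha)$. For time derivatives and Taylor coefficients we use
\[
f^{(j)}=\del_t^jf,\qquad f_{[j]}=f^{(j)}|_{t=0}.
\]
A dot between vectors is the Euclidean inner product. The $L^2$ inner products on $\Omega$ and $\del\Omega$ are $\ip{\cdot}{\cdot}$ and $\ipb{\cdot}{\cdot}$.

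We fix a smooth map $\nu:\overline\Omega\to\Rbb^n$ that equals the Euclidean outward unit normal on $\del\Omega$ and has $|\nu|<1$ in $\Omega$. The matrix
\[
P=1-\nu\otimes\nu
\]
is positive definite in $\Omega$, and is the tangential projection on $\del\Omega$.

\subsection{Function spaces}
Throughout, $s>n/2+1/2$ and $2s\in\mathbb Z$. We set
\[
r=s+\tfrac32,\qquad N=2s+1=2r-2,\qquad\text{so that}\qquad N-2\geq n+1\geq 3 .
\]
Let $H^\sigma=H^\sigma(\Omega)$. For integers $k,i\geq0$, the spaces $Y^k$, $Y^k_i$ and $Z^k$ are defined by the norms
\begin{gather*}
\|f\|_{Y^k}=\sum_{j=0}^k\|f^{(j)}\|_{L^\infty([0,T],H^{(k-j)/2})},\\
\|f\|_{Y^k_i}=\sum_{j=0}^i\|f^{(j)}\|_{Y^k},\qquad
\|f\|_{Z^k}=\|f\|_{Y^k}+\|\del f\|_{Y^k}.
\end{gather*}
Thus $f\in Z^N$ means that $f^{(j)}$ is bounded in $H^{r-j/2}$ for $j\leq N$, and that $f^{(N+1)}$ is bounded in $L^2$. The spaces of \cite{O19} are
\[
\Xc^{s+\frac32}_T=Z^N,\qquad \mathring{\Xc}^{s+\frac32}_T=\{f: f,\del_tf\in Z^N\}.
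\]
The operators $\del_t$ and $D$ lower the index $k$ by one and by two, respectively. We have $Z^k\subset Y^k_1$, $Y^k\subset Y_1^{k-1}\subset Y_2^{k-2}$ and $Y^k\subset Z^{k-2}$. Functions in $Y^{N-2}$ are bounded, and functions in $Y^N$ are Lipschitz. For $f\in Y^k_1$, integration in time gives
\begin{equation}\label{ftc}
\|f\|_{Y^k}\leq |f|_k+T\|\del_tf\|_{Y^k},\qquad\text{where}\quad |f|_k=\sum_{j=0}^k\|f_{[j]}\|_{H^{(k-j)/2}}.
\end{equation}

A function of $t$ that is bounded in $H^\sigma$ and continuous as a distribution is weakly continuous in $H^\sigma$, and strongly continuous in $H^{\sigma'}$ for $\sigma'<\sigma$. Taylor coefficients are understood in this sense. They obey the Leibniz rule for the products in Theorem \ref{sobolev}(a), since at least one factor is then strongly continuous in $L^2$.

\subsection{Estimates and constants}
We shall work in a ball of large radius $R$. The symbol $C_0$ denotes constants independent of $R$ and $T$, while $C_R$ denotes constants that may depend on $R$ but not on $T$. We always assume that $T\leq1$ is small in terms of $R$, and we decrease it finitely many times.

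\section{The Lagrangian wave formulation}\label{wave}

\subsection{Initial data}
A spacelike hypersurface is non-characteristic for the Euler equations. Differentiating \eqref{eul1}--\eqref{eul3} formally at $t=0$ therefore determines $(\phi_{[j]},v_{[j]},p_{[j]})$ recursively from the initial data.

\begin{Def}\label{data}
The data $\phi_{[0]},v_{[0]},p_{[0]}\in H^r$ are \emph{admissible} if the following hold.
\begin{enumerate}[(i)]
\item The map $\phi_{[0]}$ is a spacelike embedding of $\overline\Omega$, and initially $g(v,v)=-1$ and $\rho+p>0$ on $\overline\Omega$.
\item The formal derivatives satisfy $v_{[j+1]},p_{[j+1]}\in H^{r-j/2}$ for $0\leq j\leq N$, and $p_{[j]}=0$ on $\del\Omega$ for $0\leq j\leq N+1$.
\item $\nu\cdot Dp_{[0]}<0$ on $\del\Omega$.
\end{enumerate}
\end{Def}

We fix admissible data from now on. Remark \ref{compare} compares these conditions with the hypotheses of \cite{O19}.

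We replace $p$ by the logarithmic enthalpy $\lambda=\int_0^p(\rho(p')+p')^{-1}dp'$, which maps $\{\rho+p>0\}$ diffeomorphically onto $\Rbb$. Conditions (ii) and (iii) then hold for $\lambda$ as well. The function
\[
\mathfrak n(\lambda)=\exp\int_0^\lambda c^{-2}\,d\lambda'
\]
is a diffeomorphism from $\Rbb$ onto $(0,\infty)$.

\subsection{Primary and auxiliary fields}
Choose smooth vectors $f_A(y)$ uniformly close to $\del_A\phi_{[0]}(y)$. For $(x,v)$ near $(\phi_{[0]}(y),v_{[0]}(y))$, apply the Gram--Schmidt process for $g(x)$ to $(v,f_1,\dots,f_n)$. This gives an orthonormal basis $e_A(y,x,v)$ of $v^\perp$ that is smooth in its arguments.

The \emph{primary field} is a map $z=(z_A):\Omega_T\to\Rbb^n$. It determines $\Psi=(\phi,v)$ through the ordinary differential equation
\begin{equation}\label{ode}
\del_t\phi=v,\qquad \del_tv^\mu=z_Ae_A^\mu(y,\phi,v)-\Gamma^\mu_{\alpha\beta}(\phi)v^\alpha v^\beta,\qquad \Psi(0)=(\phi_{[0]},v_{[0]}),
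\end{equation}
where $\Gamma^\mu_{\alpha\beta}$ are the Christoffel symbols. Thus $\nabla_vv=z_Ae_A$ and $g(v,v)=-1$. We set
\begin{gather*}
V_I=g(v,\del_I\phi),\qquad \eth_I=\del_I+V_I\del_t,\qquad q_{IA}=g(\del_I\phi,e_A),\\
\gamma=qq^{\mathsf T},\qquad w=qz .
\end{gather*}
Then $\eth_I\phi=q_{IA}e_A$. So the $\eth_I$ span the rest space of the fluid, $\gamma_{IJ}$ is its metric, and $w_I=g(\nabla_vv,\del_I\phi)$. We raise indices and form traces and norms $|\cdot|_\gamma$ with the inverse $\gamma^{IJ}$. A time slice has the metric $\gamma_{IJ}-V_IV_J$, so it is spacelike precisely when
\begin{equation}\label{spacelike}
|V|_\gamma<1 .
\end{equation}

Finally, we \emph{define} $\lambda$, and with it $p$, $\rho$ and $c$, by
\begin{equation}\label{mass}
\mathfrak n(\lambda)\sqrt{\det\gamma}=\mathfrak m(y),
\end{equation}
where $\mathfrak m\in H^{r-1}$ is the value of the left side on the initial data. The volume density of $\phi^*g$ is $\sqrt{\det\gamma}$. Hence \eqref{mass} gives
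\begin{equation}\label{cont}
\del_t\lambda=-c^2\Div v,
\end{equation}
which is \eqref{eul1}. Equations \eqref{eul1} and \eqref{eul3} therefore hold for every $z$.

\subsection{Coefficient smoothness and estimates}
Let $z_{[j]}\in H^{r-j/2}$, $j\leq N$, be the formal Taylor coefficients of $g(\nabla_vv,e_A)$ given by the data, and put
\[
\Ball_R=\bigl\{z\in Z^N:\ \|z\|_{Z^N}\leq R,\ \ z^{(j)}(0)=z_{[j]}\ \text{for $j\leq N$}\bigr\}.
\]
If $R$ is large, this set is non-empty for all $T\leq1$. To see this, extend the $z_{[j]}$ to $\Rbb^n$, take $\chi\in C_0^\infty(\Rbb)$ equal to $1$ near $0$, and form
\[
\sum_{j=0}^N\frac{t^j}{j!}\,\chi\bigl(t(1-\Delta)^{1/4}\bigr)z_{[j]} .
\]
The $i$-th time derivative of the $j$-th Fourier multiplier has order $(i-j)/2$, uniformly in $t$, so this sum is bounded in $Z^N$.

We write $\Rc_0$, $\Rc_1$ and $\Rc_2$ for fixed smooth functions of the following arguments, defined near the initial values of those arguments:
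\begin{align*}
\Rc_0&:\quad y,\ \mathfrak m,\ \Psi,\ D\phi,\ z;\\
\Rc_1&:\quad \text{the arguments of $\Rc_0$, and } Dv;\\
\Rc_2&:\quad \text{the arguments of $\Rc_1$, and } D\mathfrak m,\ D^2\phi,\ \del z .
\end{align*}
For example, $V$, $q^{\pm1}$, $w$, $\lambda$ and $c$ are of type $\Rc_0$, and $\del_t\lambda$ is of type $\Rc_1$. By \eqref{ode},
\begin{equation}\label{rules}
\del\Rc_0=\Rc_2,\qquad \del_t\Rc_1=\Rc_2 .
\end{equation}

\begin{lem}\label{coef}
Let $z,\hat z\in\Ball_R$, and let $\delta$ denote the difference between quantities computed from $z$ and from $\hat z$. Then \eqref{ode} has a solution on $[0,T]$, and
\begin{gather*}
\|\Psi\|_{Z^N}+\|\del_t\Psi\|_{Z^N}+\|\Rc_1\|_{Y^N_1}+\|\Rc_2\|_{Y_2^{N-2}}\leq C_R,\qquad \|\Rc_1\|_{Y^N}\leq C_0,\\
\|\delta\Rc_1\|_{Y^3_1}+\|\delta\Rc_2\|_{Y^1_2}\leq C_R\|\delta z\|_{Z^3}.
\end{gather*}
The Taylor coefficients of $\Rc_1$ up to order $N$, and those of $\Rc_2$ up to order $N-1$, do not depend on $z$.
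\end{lem}

\begin{proof}
Picard's theorem in the algebra $H^r$ solves \eqref{ode}. Differentiating the equation and using Theorem \ref{sobolev}, we find inductively that $\Psi^{(j+1)}$ is bounded by $C_R$ in $H^{r-j/2}$ for $j\leq N$. We also find that $\Psi_{[j+1]}$ is determined by the data and $z_{[0]},\dots,z_{[j]}$. Hence $\Psi\in Z^N$, and then $\del_t\Psi\in Z^N$ by \eqref{ode} and Lemma \ref{algebra}.

Since $\del_t^2\phi=\del_tv\in Z^N$, the arguments of $\Rc_1$ are bounded in $Y^N_1$, and those of $\Rc_2$ in $Y^{N-2}_2$. In particular they stay uniformly within $C_RT$ of their initial values. Lemma \ref{algebra} now gives the bounds by $C_R$. The chain rule gives the statement on Taylor coefficients, and \eqref{ftc} then gives the bound by $C_0$.

By the mean value theorem, Lemma \ref{algebra} and \eqref{ftc},
\[
\|\del_t\delta\Psi\|_{Z^3}\leq C_R\bigl(\|\delta\Psi\|_{Z^3}+\|\delta z\|_{Z^3}\bigr),\qquad \|\delta\Psi\|_{Z^3}\leq T\|\del_t\delta\Psi\|_{Z^3}.
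\]
So both left sides are at most $C_R\|\delta z\|_{Z^3}$. The estimates for $\delta\Rc_1$ and $\delta\Rc_2$ follow from the mean value theorem and Lemma \ref{algebra}.
\end{proof}

In particular, \eqref{spacelike} holds uniformly for $z\in\Ball_R$. For the rest of this section, $z\in\Ball_R$.

\subsection{Constraints}
The remaining equations \eqref{eul2} and \eqref{eul4} say that
\[
E_I=w_I+\eth_I\lambda
\]
vanishes in $\Omega_T$, and that $\lambda$ vanishes on $\Gamma_T$. These are our \emph{constraints}. We also set
\[
H_{IJ}=\eth_IE_J-\eth_JE_I,\qquad \Theta=-c^{-2}\del_t^2\lambda .
\]
The Euler equations preserve $g(v,v)=-1$, so their formal solution satisfies \eqref{ode} and \eqref{cont}. These two equations determine the Taylor coefficients of $\Psi$ and $\lambda$ from those of $z$. The coefficients of our $\Psi$ and $\lambda$ up to order $N+1$ are therefore the formal ones of Definition \ref{data}. Hence
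\begin{equation}\label{jets}
E_{[j]}=0\quad(j\leq N),\qquad H_{[j]}=0\quad(j\leq N-1),\qquad \lambda_{[j]}\in H^1_0\quad(j\leq N+1).
\end{equation}

Let $\xi_I=q\,\eth_Iz\in\Rbb^n$, and let $\xi$ be the matrix with entries $\xi_{IJ}=(\xi_I)_J$. This is the principal part of the spatial gradient of the acceleration. Define
\[
\omega=\del_t^2w-\xi\gamma^{-1}w .
\]

\begin{lem}\label{principal}
We have $[\eth_I,\eth_J]=\Rc_1\del_t$, and
\begin{gather}
\Theta=\tr\xi+\Rc_1,\qquad H=\xi-\xi^{\mathsf T}+\Rc_1,\label{p1}\\
\omega=q\,\del_t^2z+\ell\,\del_tz+G\quad\text{with $\ell$ and $G$ of type $\Rc_1$},\label{p2}\\
\del_t^2E_I=(q\,\del_t^2z)_I-c^2\eth_I\Theta+\Rc_2 .\label{p3}
\end{gather}
\end{lem}

\begin{proof}
Let $W_\mu=g_{\mu\kappa}e_A^\kappa z_A$, so that $w_I=W_\mu\del_I\phi^\mu$. By \eqref{ode},
\begin{equation}\label{basic}
\del_\alpha\del_tv^\mu=e_A^\mu\del_\alpha z_A+\Rc_1,\qquad \del_\alpha W_\mu=g_{\mu\kappa}e_A^\kappa\del_\alpha z_A+\Rc_1 .
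\end{equation}
Differentiating $\Div v=((\del\phi)^{-1})^\alpha_\mu\del_\alpha v^\mu+\Gamma^\mu_{\mu\kappa}v^\kappa$ gives $\del_t\Div v=e_A(z_A)+\Rc_1$. Here $e_A$ acts as $(q^{-1})_{AI}\eth_I$, so $e_A(z_A)=\tr\xi$. With \eqref{cont}, this proves the formula for $\Theta$.

For any covector $U_\mu$ along $\phi$, the components $U_I=U_\mu\del_I\phi^\mu$ satisfy
\[
\eth_IU_J-\eth_JU_I=(\eth_IU_\mu)\del_J\phi^\mu-(\eth_JU_\mu)\del_I\phi^\mu+U_\mu(V_I\del_Jv^\mu-V_J\del_Iv^\mu),
\]
because the terms with $D^2\phi$ cancel. Taking $U_\mu=g_{\mu\kappa}v^\kappa$ gives $[\eth_I,\eth_J]=(\eth_IV_J-\eth_JV_I)\del_t=\Rc_1\del_t$. Taking $U=W$ gives the formula for $H_{IJ}=\eth_Iw_J-\eth_Jw_I+[\eth_I,\eth_J]\lambda$.

Next, \eqref{ode} and \eqref{basic} give
\begin{align*}
\del_t^2w_I&=\del_t^2W_\mu\,\del_I\phi^\mu+2\del_tW_\mu\,\del_Iv^\mu+W_\mu\,\del_I\del_tv^\mu\\
&=(q\,\del_t^2z)_I+z\cdot\eth_Iz+\Rc_1\del_tz+\Rc_1 .
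\end{align*}
Since $z\cdot\eth_Iz=(\xi\gamma^{-1}w)_I$, this is \eqref{p2}. Finally,
\[
\del_t^2\eth_I\lambda=\eth_I\del_t^2\lambda+2\,\del_tV_I\,\del_t^2\lambda+\del_t^2V_I\,\del_t\lambda=-c^2\eth_I\Theta+\Rc_2
\]
by \eqref{rules}, because $\del_tV_I$ and $\del_t\lambda$ are of type $\Rc_1$. Adding the last two displays gives \eqref{p3}.
\end{proof}

\subsection{The initial boundary value problem}
Set
\[
a=\nu\cdot w+a_0(1-|\nu|^2),\qquad M=\gamma^{-1}+aP .
\]
At $t=0$ we have $a=-\nu\cdot D\lambda>0$ on $\del\Omega$, by \eqref{jets} and Definition \ref{data}(iii). We fix the constant $a_0$ so large that $a>0$ on $\overline\Omega$ at $t=0$. Then $a\geq C_0^{-1}$ on $\Omega_T$, and $M$ is positive definite. On $\Gamma_T$ we have $w=a\nu+Pw$.

Define vectors $S^I\in\Rbb^n$ by $(S^I)_J=\Theta\,\delta^I_J+\gamma^{IK}H_{KJ}$. Our \emph{wave formulation} is the following problem for $z$:
\begin{align}
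\Ec_J&:=c^{-2}\del_t^2E_J-\gamma^{IK}\eth_IH_{KJ}=0&&\text{in $\Omega_T$},\label{w1}\\
\Bc&:=\nu_IMS^I+P\del_t^2w-P\xi\gamma^{-1}Pw=0&&\text{on $\Gamma_T$}.\label{w2}
\end{align}
Both equations hold if the constraints vanish. Indeed, in that case $H=0$, and on $\Gamma_T$ we have $\Theta=0$ and $Pw=0$.

\begin{prop}\label{sym}
There are matrices $b^{\alpha\beta}$ of type $\Rc_0$, and vectors $X^\alpha$ of type $\Rc_1$ and $F$ of type $\Rc_2$, such that $\Fc^\alpha=b^{\alpha\beta}q\,\del_\beta z+X^\alpha$ satisfies
\begin{equation}\label{divform}
F-\del_\alpha\Fc^\alpha=M\Ec\quad\text{in $\Omega_T$},\qquad \nu_I\Fc^I+P\omega=\Bc\quad\text{on $\Gamma_T$}.
\end{equation}
Moreover, for all $\eta_1,\dots,\eta_n\in\Rbb^n$,
\begin{equation}\label{hyp}
(b^{\alpha\beta})^{\mathsf T}=b^{\beta\alpha},\qquad b^{00}\leq-C_0^{-1},\qquad \eta_I\cdot b^{IJ}\eta_J\geq C_0^{-1}\,\eta_I\cdot\eta_I .
\end{equation}
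\end{prop}

\begin{proof}
Define $\Nc^I\in\Rbb^n$ by
\[
(\Nc^I)_J=\delta^I_J\tr\xi-\gamma^{IL}\xi_{JL}=(\delta^I_J\gamma^{KL}-\delta^K_J\gamma^{IL})\,\xi_{KL}.
\]
Thus $\Nc^I=C^{IK}\eth_Kz$, with matrices $C^{IK}=-C^{KI}$ of type $\Rc_0$. By Lemma \ref{principal} and \eqref{rules},
\begin{equation}\label{three}
\eth_I\Nc^I=\Rc_2,\qquad S^I-\Nc^I=\gamma^{IK}\xi_K+\Rc_1,\qquad \Ec=c^{-2}q\,\del_t^2z-\eth_IS^I+\Rc_2 .
\end{equation}
We set
\begin{equation}\label{flux}
\Fc^I=MS^I-aP\Nc^I,\qquad \Fc^0=V_I\Fc^I-c^{-2}Mq\,\del_tz .
\end{equation}
By \eqref{rules} and \eqref{three}, $F:=\del_\alpha\Fc^\alpha+M\Ec$ is of type $\Rc_2$. On $\Gamma_T$ we have $P\nu=0$, and therefore
\[
-aP\nu_I\Nc^I=P\xi\gamma^{-1}(a\nu)=P\xi\gamma^{-1}(w-Pw).
\]
This proves \eqref{divform}.

By \eqref{three}, $\Fc^I=\gamma^{-1}S^I+a\gamma^{IK}P\xi_K+\Rc_1$. By \eqref{p1}, this is $\frac12\del\Qc/\del\xi_I+\Rc_1$, where
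\[
\Qc(\xi)=(\tr\xi)^2+\tfrac12|\xi-\xi^{\mathsf T}|_\gamma^2+a\gamma^{IK}\xi_I\cdot P\xi_K .
\]
With $\eta_\alpha=q\,\del_\alpha z$ we have $\xi_I=\eta_I+V_I\eta_0$. So $\Fc^\alpha$ has the stated form, with $b^{\alpha\beta}$ the symmetric coefficients of the quadratic form
\[
\eta_\alpha\cdot b^{\alpha\beta}\eta_\beta=\Qc\bigl((\eta_I+V_I\eta_0)_I\bigr)-c^{-2}\eta_0\cdot M\eta_0 .
\]
A direct computation gives $\Qc(V\otimes\eta_0)=|V|_\gamma^2\,\eta_0\cdot M\eta_0$. Hence $b^{00}=-(c^{-2}-|V|^2_\gamma)M$, which is negative definite by \eqref{spacelike}.

Suppose that $\Qc(\xi)=0$. Then $\xi$ is symmetric and trace free, and $P\xi_I=0$ for all $I$. In $\Omega$ this gives $\xi=0$. On $\del\Omega$ it makes $\xi$ a trace free multiple of $\nu\otimes\nu$, so again $\xi=0$. By compactness, the bounds in \eqref{hyp} hold on $\overline\Omega$ at $t=0$, and they persist for small $T$.
\end{proof}

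\subsection{Compatibility conditions}
For $\varphi\in H^1(\Omega,\Rbb^n)$, define the time-dependent functionals
\begin{equation}\label{PiLambda}
\Pi\varphi=-\ip{\del_t\Fc^0}{\varphi}+\ipb{P\omega}{\varphi},\qquad \Lambda\varphi=-\ip{\Fc^I}{\del_I\varphi}-\ip{F}{\varphi}.
\end{equation}
By \eqref{divform}, $(\Pi-\Lambda)\varphi=\ip{M\Ec}{\varphi}+\ipb{\Bc}{\varphi}$. So the wave formulation is the equation $\Pi=\Lambda$. For a functional $\pi$ on $H^1$, let $\|\pi\|_*\in[0,\infty]$ be the least constant such that
\[
|\pi\varphi|\leq\|\pi\|_*\bigl(\|\varphi\|_{L^2(\Omega)}+\|P\varphi\|_{L^2(\del\Omega)}\bigr).
\]

\begin{lem}\label{compat}
For every $z\in\Ball_R$, we have $\Pi_{[j]}=\Lambda_{[j]}$ for $j\leq N-2$, and $\|\Lambda_{[N-1]}\|_*<\infty$.
\end{lem}

\begin{proof}
Consider the property that $f_{[j]}\in H^{\min(r-1,\,r-j/2)}\subset H^1$ for all $j\leq N$. It holds for $\del_t\lambda$ and for the arguments of $\Rc_0$. By Theorem \ref{sobolev}, it is preserved under products and smooth functions, term by term in the Leibniz rule. Together with \eqref{jets}, this gives
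\[
w_{[j]}\in H^1,\quad (V\del_t\lambda)_{[j]}\in H^1_0\quad(j\leq N),\qquad (MS^I)_{[j]}\in H^1_0\quad(j\leq N-1).
\]
For $j\leq N$, the equation $E_{[j]}=0$ now shows that $\lambda_{[j]}\in H^2\cap H^1_0$, and that $Pw_{[j]}=-PD\lambda_{[j]}=0$ on $\del\Omega$. Hence $\Bc_{[j]}=0$ for $j\leq N-2$. For the same $j$ we have $\Ec_{[j]}=0$ by \eqref{jets}. This proves the first claim.

Put $\zeta=z_{[N-1]}\in H^{3/2}$ and $A^{IK}=(aPC^{IK})_{[0]}\in H^{r-1}$. For $i\geq1$ we have $Dz_{[N-1-i]}\in H^{(1+i)/2}$. So \eqref{flux} and Theorem \ref{sobolev}(a) give
\[
\Fc^I_{[N-1]}=(MS^I)_{[N-1]}+Pf^I-A^{IK}\del_K\zeta\qquad\text{with } f^I\in H^1 .
\]
After an integration by parts, the first two terms contribute a functional of finite norm $\|\cdot\|_*$ to $\Lambda_{[N-1]}$. So does $F_{[N-1]}\in L^2$. For the last term, the antisymmetry of $A^{IK}$ gives
\[
\ip{A^{IK}\del_K\zeta}{\del_I\varphi}=-\ip{\del_IA^{IK}\del_K\zeta}{\varphi}+\ipb{\nu_IA^{IK}\del_K\zeta}{P\varphi}
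\]
when $\zeta$ is smooth. Antisymmetry also shows that $\nu_IA^{IK}\del_K$ is a tangential operator. Since the trace maps $H^{3/2}(\Omega)$ to $H^1(\del\Omega)$, the identity extends to $\zeta\in H^{3/2}$, and its right side has the required bound.
\end{proof}

\section{Constraint propagation}\label{prop}

\begin{thm}\label{cthm}
If $z\in\Ball_R$ solves \eqref{w1}--\eqref{w2}, then $\lambda=0$ on $\Gamma_T$ and $E=0$ in $\Omega_T$.
\end{thm}

\begin{proof}
\underline{Propagation of $\lambda$ on $\Gamma_T$:}
Let $h^J=\nu_IH^{IJ}$. Then $\nu\cdot h=0$, so $h=Ph$, and $\nu_IS^I=\Theta\nu+\gamma h$. The boundary condition \eqref{w2} becomes
\begin{equation}\label{bc}
\Theta\,\gamma^{-1}\nu+(1+aP\gamma P)h+P\del_t^2w-P\xi\gamma^{-1}Pw=0 .
\end{equation}
Its inner product with $\nu$ is $\Theta|\nu|_\gamma^2=0$. Thus $\del_t^2\lambda=0$ on $\Gamma_T$, and $\lambda=0$ there by \eqref{jets}.

\step{Propagation of $E$ in $\Omega_T$}
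Write $\dot E=\del_tE$. By the first step, $Pw=PE$ on $\Gamma_T$. So \eqref{bc} reads
\begin{equation}\label{bc2}
h=-B\,\del_t(P\dot E)+O(|PE|),\qquad B=(1+aP\gamma P)^{-1},
\end{equation}
where $B$ is symmetric, positive definite and Lipschitz. In $\Omega_T$, equation \eqref{w1} and the definition of $H$ give Maxwell's equations
\[
c^{-2}\del_t\dot E_J=\gamma^{IK}\eth_IH_{KJ},\qquad \del_tH_{IJ}=\eth_I\dot E_J-\eth_J\dot E_I+O(|\dot E|).
\]
Their coefficients are Lipschitz. Since $E$ is of type $\Rc_2$ and $H$ is given by \eqref{p1}, Lemma \ref{coef} shows that $E$, $\dot E$, $\del_t\dot E$ and $H$ lie in $H^1(\Omega_T)$. We may therefore compute
\[
\del_t\Bigl(\frac{|\dot E|_\gamma^2}{2c^2}+\frac{|H|_\gamma^2}{4}-V_IH^{IJ}\dot E_J\Bigr)=\del_I\bigl(H^{IJ}\dot E_J\bigr)+O\bigl(|\dot E|^2+|H|^2\bigr).
\]
We integrate over $\Omega$, and use \eqref{bc2} in the boundary term $\ipb{h}{P\dot E}$. This shows that
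\[
\mathsf E(t)=\int_\Omega\Bigl(\frac{|\dot E|_\gamma^2}{2c^2}+\frac{|H|_\gamma^2}{4}-V_IH^{IJ}\dot E_J\Bigr)+\frac12\int_{\del\Omega}\bigl(P\dot E\cdot BP\dot E+|PE|^2\bigr)
\]
satisfies
\[
\mathsf E'\leq C_R\Bigl(\int_\Omega\bigl(|\dot E|^2+|H|^2\bigr)+\int_{\del\Omega}\bigl(|P\dot E|^2+|PE|^2\bigr)\Bigr).
\]
As $H$ is antisymmetric, $|V_IH^{IJ}\dot E_J|\leq|V|_\gamma\bigl(\frac12|\dot E|_\gamma^2+\frac14|H|_\gamma^2\bigr)$. By \eqref{spacelike} and $c\leq1$, the integrands of $\mathsf E$ are therefore positive definite, and $\mathsf E'\leq C_R\mathsf E$. By \eqref{jets}, $\mathsf E(0)=0$ and $E(0)=0$. Gronwall's inequality gives $\dot E=0$, and hence $E=0$.
\end{proof}

\section{Local-in-time existence for the wave formulation}\label{exist}

\begin{thm}\label{wthm}
For every sufficiently large $R$, and all $T$ small in terms of $R$, the problem \eqref{w1}--\eqref{w2} has exactly one solution in $\Ball_R$.
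\end{thm}

\begin{proof}
Given $z\in\Ball_R$, evaluate $b$, $q$, $\ell$, $X$, $F$ and $G$ at $z$, and consider the linear problem
\begin{equation}\label{lin}
\begin{aligned}
\del_\alpha\bigl(b^{\alpha\beta}q\,\del_\beta u+X^\alpha\bigr)&=F&&\text{in $\Omega_T$},\\
\nu_I\bigl(b^{I\beta}q\,\del_\beta u+X^I\bigr)+P\bigl(q\,\del_t^2u+\ell\,\del_tu+G\bigr)&=0&&\text{on $\Gamma_T$}.
\end{aligned}
\end{equation}
By Lemmas \ref{coef} and \ref{compat} and by \eqref{hyp}, Theorem \ref{linthm} applies with $k=N$ and $\mathring u=z$. It gives a solution $u=\Jc z\in Z^N$ with Taylor coefficients $z_{[0]},\dots,z_{[N]}$. The quantity $\Dc$ in that theorem depends only on the initial data, and $\Sc\leq C_R$. Hence $\|\Jc z\|_{Z^N}\leq C_0+C_RT$. So $\Jc$ maps $\Ball_R$ into itself if $R\geq C_0+1$ and $T$ is small.

Now let $u=\Jc z$ and $\hat u=\Jc\hat z$. The difference $\delta u$ solves \eqref{lin} with the coefficients $b,q,\ell$ of $z$, and with $X$, $F$ and $G$ replaced by
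\[
\delta X+\delta(bq)\,\del\hat u,\qquad \delta F,\qquad \delta G+\delta q\,\del_t^2\hat u+\delta\ell\,\del_t\hat u .
\]
We apply Theorem \ref{linthm} with $k=3$ and $\mathring u=0$. By Lemma \ref{coef}, the Taylor coefficients that enter the compatibility conditions and $\Dc$ all vanish. Since $\del\hat u$ and $\del_t^2\hat u$ are bounded in $Y_1^{N-2}$, Lemmas \ref{coef} and \ref{algebra} give $\Sc\leq C_R\|\delta z\|_{Z^3}$. Therefore
\[
\|\Jc z-\Jc\hat z\|_{Z^3}\leq C_RT\,\|z-\hat z\|_{Z^3}.
\]
By weak-$*$ compactness, $\Ball_R$ is closed in $Z^3$. So for small $T$ the map $\Jc$ has a unique fixed point. By \eqref{p2} and \eqref{divform}, its fixed points are exactly the solutions of \eqref{w1}--\eqref{w2} in $\Ball_R$.
\end{proof}

\section{Local-in-time existence for the relativistic Euler equations}\label{euler}

\begin{thm}\label{main}
Let $n\geq2$, let $s>n/2+1/2$ with $2s\in\mathbb Z$, and let the initial data be admissible in the sense of Definition \ref{data}. Then for some $T>0$ the equations \eqref{eul1}--\eqref{eul4} have a unique solution
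\[
(\phi,v,\rho)\in\mathring\Xc_T^{s+\frac32}(\Omega,\Rbb^{n+1})\times\mathring\Xc_T^{s+\frac32}(\Omega,\Rbb^{n+1})\times\mathring\Xc_T^{s+\frac32}(\Omega)
\]
with these data. It satisfies the Taylor sign condition \eqref{taylor}.
\end{thm}

\begin{proof}
\underline{Existence:}
Take $z$ from Theorem \ref{wthm}, and define $\phi$, $v$ and $\lambda$ by \eqref{ode} and \eqref{mass}. The map $\phi$ is $C^1$, and at $t=0$ it is injective with invertible differential. So it is an embedding for small $T$. Equations \eqref{eul1} and \eqref{eul3} hold by construction, and \eqref{eul2} and \eqref{eul4} hold by Theorem \ref{cthm}.

By Lemma \ref{coef}, $\phi$, $v$ and $\del_tv$ lie in $Z^N$. Since $E=0$, we have $D\lambda=-w-V\del_t\lambda$. So $\lambda$ and all of $\del\lambda$ are of type $\Rc_1$, and they lie in $Y^N_1$. This says that $\lambda,\del_t\lambda\in Z^N$, and Lemma \ref{algebra} gives the same for $\rho$.

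On $\Gamma_T$ we have $\mathbf n=|\nu|_\gamma^{-1}\gamma^{IJ}\nu_I\eth_J$ and $-\eth_J\lambda=w_J=a\nu_J$. Hence $-\nabla_{\mathbf n}p=\rho(0)\,a\,|\nu|_\gamma$, which has a positive lower bound.

\step{Uniqueness}
The Taylor coefficients of any solution in the stated class are the formal ones. So on a short time interval its acceleration $z_A=g(\nabla_vv,e_A)$ lies in some $\Ball_R$ and solves \eqref{w1}--\eqref{w2}. By Theorem \ref{wthm}, it agrees with our solution for a short time. The values of our solution at any later time are again admissible data. Repeating the argument at the last time of agreement shows that this time is $T$.
\end{proof}

\begin{rem}\label{compare}
Theorem \ref{main} contains \cite[Theorem 7.1]{O19}. The hypotheses there are phrased in terms of the fields $\zeta=e^\lambda$, $\hat\theta^0_\mu=-v_\mu$, $\vartheta=\nabla_v\hat\theta^0$ and $\mathtt Z=\del_t\zeta$. The initial constraints imposed there include the Euler equations at $t=0$. They also ensure that the higher formal derivatives are generated by wave equations that are obtained by differentiating the Euler equations. Since $t=0$ is non-characteristic for these wave equations, those formal derivatives coincide with ours.

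The compatibility conditions of \cite[Definition 6.8]{O19} for $\vartheta$ and $\mathtt Z$ then give condition (ii) of Definition \ref{data}. The initial hypersurface is spacelike and $\zeta>0$, which gives (i). The acceleration is assumed to be non-zero and nearly aligned with the outward normal, which gives (iii).

Conversely, (ii) and (iii) hold for the initial values of any solution as in Theorem \ref{main}, so they cannot be weakened. We have not needed the acceleration to be non-zero inside the body, nor the sound speed to be strictly less than one.
\end{rem}

\appendix

\section{Calculus inequalities}

The following facts are standard; see \cite{BH}, \cite[Chapters 4 and 5]{RS} and \cite[Chapter 3]{McL}.

\begin{thm}\label{sobolev}
\begin{enumerate}[(a)]
\item If $0\leq\sigma\leq\min(\sigma_1,\sigma_2)$ and $\sigma_1+\sigma_2-\sigma>n/2$, then multiplication $H^{\sigma_1}\times H^{\sigma_2}\to H^\sigma$ is bounded. The same holds on $\del\Omega$, with $n-1$ in place of $n$.
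\item Let $\sigma>n/2$. Then $H^\sigma\subset C^0(\overline\Omega)$, and for smooth $\Phi$ the map $f\mapsto\Phi(f)$ takes bounded sets of $H^\sigma$ to bounded sets.
\item If $\sigma>1/2$, then the trace $H^\sigma(\Omega)\to H^{\sigma-1/2}(\del\Omega)$ is bounded.
\end{enumerate}
\end{thm}

\begin{lem}\label{algebra}
Let $m>n$ and $0\leq k\leq m$. Then multiplication $Y^m\times Y^k\to Y^k$ is bounded, and smooth functions take bounded sets of $Y^m$ to bounded sets. The same holds with $Y_i$ or $Z$ in place of $Y$. The bounds do not depend on $T$.
\end{lem}

\begin{proof}
By Theorem \ref{sobolev}(a), $H^{(m-i)/2}\cdot H^{(k-j)/2}\subset H^{(k-i-j)/2}$ for $i+j\leq k$. The Leibniz rule gives the first claim. For the second, $\del_t^j\Phi(f)$ is a sum of terms $\Phi_l(f)f^{(j_1)}\cdots f^{(j_l)}$ with $\Phi_l$ smooth and $j_1+\dots+j_l=j$. We apply Theorem \ref{sobolev}(b) to the first factor, and then use the inclusion above repeatedly. The cases of $Y_i$ and $Z$ follow by the product and chain rules.
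\end{proof}

\section{Elliptic systems}

\begin{lem}\label{ell}
Let $b^{IJ}$, $q$ and $q^{-1}$ be bounded by $C_0$ in $H^{r-1}$, and let $b^{IJ}$ satisfy the last inequality of \eqref{hyp}. Suppose that $u\in H^1$ and
\[
\ip{b^{IJ}q\,\del_Ju+X^I}{\del_I\varphi}=\ip{F}{\varphi}+\ipb{G}{\varphi}\qquad\text{for all $\varphi\in H^1$}.
\]
Then for $\sigma\in\{\frac32,2,\frac52,\dots,r\}$ we have
\[
\|u\|_{H^\sigma}\leq C_0\bigl(\|u\|_{H^1}+\|X\|_{H^{\sigma-1}}+\|F\|_{H^{\max(\sigma-2,0)}}+\|G\|_{H^{\sigma-3/2}(\del\Omega)}\bigr),
\]
and $u\in H^\sigma$ whenever the right side is finite.
\end{lem}

\begin{proof}
First let $q=1$, and add $\ip{u}{\varphi}$ to both sides. By the Lax--Milgram theorem, the solution operator of the resulting problem maps $(X,F,G)\in L^2\times L^2\times H^{-1/2}(\del\Omega)$ to $H^1$. The form is coercive and its coefficients are $C^1$. So the same operator maps $H^1\times L^2\times H^{1/2}(\del\Omega)$ to $H^2$, by classical Neumann regularity \cite[Theorem 4.18]{McL}. This is the case $\sigma=2$, and interpolation gives $\sigma=3/2$.

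For $\sigma>2$ we use induction, so that $u\in H^{\sigma-1/2}$. Let $\tau$ be a smooth vector field tangent to $\del\Omega$. Test with $\tau\varphi$, for smooth $\varphi$, and integrate by parts along $\tau$. This shows that $\tau u$ solves a problem of the same form, with $F=0$ and with boundary term in $H^{\sigma-5/2}(\del\Omega)$. The new $X$ is a sum of smooth multiples of $Db\,Du$, $b\,Du$, $DX$, $X$ and $F$. It lies in $H^{\sigma-2}$, because $r-2>n/2$. Hence $\tau u\in H^{\sigma-1}$ for every such $\tau$. Near $\del\Omega$ the matrix $b^{IJ}\nu_I\nu_J$ is invertible, so the equation puts the second normal derivative of $u$ in $H^{\sigma-2}$ as well. This gives the estimate.

For general $q$, replace $\varphi$ by $q\varphi$. The leading coefficients become $q^{\mathsf T}b^{IJ}q$, which are again positive. The data are multiplied by $q^{\mathsf T}$, and $F$ acquires the term $-\del_Iq^{\mathsf T}(b^{IJ}q\,\del_Ju+X^I)$. This term is bounded in $H^{\max(\sigma-2,0)}$ by $\|u\|_{H^{\sigma-1/2}}$ and $\|X\|_{H^{\sigma-1}}$. The claim follows by induction on $\sigma$.
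\end{proof}

\section{Linear wave equations}

In this appendix, $b^{\alpha\beta}$, $q$ and $\ell$ are any matrices that satisfy \eqref{hyp} and
\[
\|(b,q,q^{-1},\ell)\|_{Y^N}\leq C_0,\qquad \|(b,q,q^{-1},\ell)\|_{Y^N_1}\leq C_R .
\]
The smallness of $T$ depends only on these constants. We abbreviate $b^{\alpha\beta}\del_\beta\theta$ to $b\,\del\theta$.

\subsection{Weak solutions}
We begin with the equation $\del_\alpha\Phi^\alpha=F$ and the boundary condition $\nu_I\Phi^I+P\del_t^2\theta=0$. Let $\theta_0\in H^1$, $\|\pi\|_*<\infty$ and $\Phi,F\in Y^0$. We call $\theta\in Z^0$ a \emph{weak solution with flux $\Phi$, source $F$ and data $(\theta_0,\pi)$} if the following hold: $\theta(0)=\theta_0$, the time derivative of $P\theta|_{\Gamma_T}$ lies in $L^\infty L^2(\del\Omega)$, and
\begin{equation}\label{weak}
-\ip{\Phi^0}{\varphi}+\ipb{P\del_t\theta}{\varphi}=\pi\varphi-\int_0^t\bigl(\ip{\Phi^I}{\del_I\varphi}+\ip{F}{\varphi}\bigr)
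\end{equation}
for all $\varphi\in H^1$ and almost all $t$.

\begin{lem}\label{weaklem}
Let $\theta\mapsto\Xi[\theta]\in Y^0_1$ be defined for $\theta\in Z^0$ with $\theta(0)=\theta_0$. Assume that $\Xi[\theta](0)$ does not depend on $\theta$, and that
\[
\|\del_t\Xi[\theta]-\del_t\Xi[\theta']\|_{Y^0}\leq C_R\|\theta-\theta'\|_{Z^0}.
\]
Then there is a unique weak solution with flux $b\,\del\theta+\Xi[\theta]$, source $F$ and data $(\theta_0,\pi)$. With $\Xi=\Xi[\theta]$, it satisfies
\begin{multline}\label{energy}
\|\theta\|_{Z^0}+\|P\del_t\theta\|_{L^\infty L^2(\del\Omega)}\\
\leq C_0\bigl(\|\theta_0\|_{H^1}+\|\pi\|_*+\|\Xi(0)\|_{L^2}+T\|\del_t\Xi\|_{Y^0}+T\|F\|_{Y^0}\bigr).
\end{multline}
\end{lem}

\begin{proof}
It suffices to treat a fixed $\Xi$, since the general case then follows from \eqref{energy} by the contraction principle.

Restrict $\theta(t)$ and $\varphi$ to a finite dimensional subspace of $H^1$ that contains $\theta_0$. Since $b^{00}<0$, equation \eqref{weak} becomes a linear ordinary differential equation, with a solution of class $W^{2,\infty}$ in $t$. Taking $t=0$ and $\varphi=\del_t\theta(0)$ bounds $\|\del_t\theta(0)\|_{L^2}+\|P\del_t\theta(0)\|_{L^2(\del\Omega)}$ by the right side of \eqref{energy}. Now differentiate \eqref{weak} and take $\varphi=\del_t\theta$. The terms $b^{0I}\del_I\del_t\theta$ and $b^{I0}\del_t\theta$ cancel by symmetry, and we obtain
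\begin{multline*}
\frac{d}{dt}\Bigl(\ip{b^{IJ}\del_J\theta+2\Xi^I}{\del_I\theta}-\ip{b^{00}\del_t\theta}{\del_t\theta}+\|P\del_t\theta\|^2_{L^2(\del\Omega)}\Bigr)\\
\leq C_R\|\del\theta\|_{L^2}^2+C_0\bigl(\|\del_t\Xi\|_{L^2}+\|F\|_{L^2}\bigr)\|\del\theta\|_{L^2}.
\end{multline*}
By \eqref{hyp}, this gives \eqref{energy} for small $T$. We let the subspaces increase, with union dense in $H^1$. A weak-$*$ limit is then a weak solution that satisfies \eqref{energy}.

For uniqueness, let $\Xi$, $F$ and the data vanish, and put $\vartheta=\int_0^t\theta$. Integrating \eqref{weak} shows that $\vartheta$ is a weak solution with flux $b\,\del\vartheta-\int_0^t\del_tb\,\del\vartheta$ and with zero source and data. Since $\del_t\vartheta=\theta\in Z^0$, the computation above applies directly to $\vartheta$. It gives $\|\vartheta\|_{Z^0}\leq C_RT\|\vartheta\|_{Z^0}$, so $\vartheta=0$.
\end{proof}

\subsection{Higher regularity}
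For a function $u$ and sources $X$, $F$ and $G$, put
\[
\Fc^\alpha=b^{\alpha\beta}q\,\del_\beta u+X^\alpha,\qquad \omega=q\,\del_t^2u+\ell\,\del_tu+G,
\]
and define $\Pi$ and $\Lambda$ by \eqref{PiLambda}. Then \eqref{lin} is the equation $\Pi=\Lambda$. A ring marks the same quantities computed from a function $\mathring u$, which serves only to prescribe Taylor coefficients.

\begin{thm}\label{linthm}
Let $3\leq k\leq N$, let $X,G\in Y^k_1$ and let $F\in Y_2^{k-2}$. Suppose that $\mathring u\in Z^k$ satisfies the compatibility conditions
\[
\mathring\Pi_{[j]}=\mathring\Lambda_{[j]}\quad(j\leq k-2),\qquad \|\mathring\Lambda_{[k-1]}\|_*<\infty .
\]
Then \eqref{lin} has a unique solution $u\in Z^k$ with $u_{[j]}=\mathring u_{[j]}$ for $j\leq k$. It satisfies
\[
\|u\|_{Z^k}\leq C_0\Dc+C_RT\Sc,
\]
where $\Sc=\|(X,G)\|_{Y^k_1}+\|F\|_{Y_2^{k-2}}$ and
\[
\Dc=\sum_{j\leq k}\|\mathring u_{[j]}\|_{H^{1+(k-j)/2}}+\sum_{j<k}\|\mathring\Lambda_{[j]}\|_*+|(X,G)|_k+|(F,\del_tF)|_{k-2}.
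\]
\end{thm}

\begin{proof}
The compatibility conditions make $\Dc$ finite. Call a quantity \emph{controlled} if it is at most $C_0\Dc+C_RT\Sc$. By \eqref{ftc}, $\|(X,G)\|_{Y^k}$ and $\|F\|_{Y^{k-2}_1}$ are controlled.

Let $\cf$ denote any coefficient bounded by $C_0$ in $Y^{N-2}$ and by $C_R$ in $Y_1^{N-2}$. Examples are $b$, $q^{\pm1}$ and $\ell$, their first derivatives, their second time derivatives, and products of these. Both $\cf$ and $\del_t\cf$ are bounded functions. The Leibniz rule gives
\begin{equation}\label{expand}
\begin{aligned}
\del\omega&=q\,\del u^{(2)}+\cf\,\del u^{(1)}+\cf\,\del u+\del G,\\
\Fc^{(2)}&=bq\,\del u^{(2)}+\cf\,\del u^{(1)}+\cf\,\del u+X^{(2)}.
\end{aligned}
\end{equation}
We construct a solution, and prove the following statement for $m=2,\dots,k$.
\begin{quote}
$(A_m)$\quad We have $u_{[j]}=\mathring u_{[j]}$ for $j\leq m$. The norms $\|u\|_{Z^{m-1}}$, $\|u^{(m)}\|_{Z^0}$ and $\|P\omega^{(m-1)}\|_{L^\infty L^2(\del\Omega)}$ are controlled.
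\end{quote}

\step{Existence, uniqueness and $(A_2)$}
We take $\omega\in Z^0$, with $\omega(0)=\mathring\omega_{[0]}$, as the unknown. We recover $u$ from the ordinary differential equation $q\,\del_t^2u+\ell\,\del_tu+G=\omega$, with initial values $\mathring u_{[0]}$ and $\mathring u_{[1]}$. Then $u_{[2]}=\mathring u_{[2]}$. Since the coefficients are Lipschitz, $u$, $u^{(1)}$ and $u^{(2)}$ are bounded in $Z^0$ by $C_0(\Dc+\|\omega\|_{Z^0}+\|G\|_{Z^0})$. By \eqref{expand},
\[
\Xi[\omega]:=\Fc^{(2)}-b\,\del\omega=\cf\,\del u^{(1)}+\cf\,\del u+X^{(2)}-b\,\del G
\]
satisfies the hypotheses of Lemma \ref{weaklem}. So there is a unique weak solution $\omega$ with flux $\Fc^{(2)}$, source $F^{(2)}$ and data $(\mathring\omega_{[0]},\mathring\Lambda_{[1]})$. After absorbing the term $C_RT\|\omega\|_{Z^0}$, we see that the left side of \eqref{energy} is controlled.

Equation \eqref{weak} now says that $\del_t\Pi=\del_t\Lambda$. Since $\Pi_{[0]}=\Lambda_{[0]}$, we get $\Pi=\Lambda$. Conversely, a solution in $Z^k$ has $\omega\in Z^1$, and this $\omega$ is a weak solution of the same problem. This proves uniqueness. Finally, Lemma \ref{ell} with $\sigma=2$, applied to $\Pi=\Lambda$, controls $u$ in $L^\infty H^2$. So $(A_2)$ holds.

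\step{Elliptic estimates}
We show that $(A_m)$ implies that $\|u\|_{Z^m}$ is controlled. For $j=m-1,\dots,0$ in turn, we must control $u^{(j)}$ in $L^\infty H^\sigma$, where $\sigma=1+(m-j)/2$. The equation $\Pi^{(j)}=\Lambda^{(j)}$ reads
\[
\ip{\del_t^j\Fc^I}{\del_I\varphi}=\ip{\del_t^{j+1}\Fc^0-F^{(j)}}{\varphi}-\ipb{P\omega^{(j)}}{\varphi}.
\]
By $(A_m)$ we control $\del u^{(l)}$ in $H^{\max(m-1-l,0)/2}$ and $u^{(l)}$ in $H^{(m+1-l)/2}$, for $l\leq m$. The $i$-th time derivatives of $b$, $q$ and $\ell$ are bounded by $C_0$ in $H^{(N-i)/2}$. So the Leibniz rule and Theorem \ref{sobolev}(a) control
\begin{align*}
&\del_t^j\Fc^I-b^{IJ}q\,\del_Ju^{(j)}&&\text{in $H^{\sigma-1}$},\\
&\del_t^{j+1}\Fc^0-F^{(j)}&&\text{in $H^{\max(\sigma-2,0)}$},\\
&\omega^{(j)}-q\,u^{(j+2)}&&\text{in $H^{\sigma-1}$, if $j\leq m-2$}.
\end{align*}
If $j=m-1$, then $(A_m)$ controls $P\omega^{(j)}$ in $H^{\sigma-3/2}(\del\Omega)=L^2(\del\Omega)$. If $j\leq m-2$, then $u^{(j+2)}$ is already controlled in $H^{\sigma-1}$, and the trace theorem controls $P\omega^{(j)}$ in $H^{\sigma-3/2}(\del\Omega)$. In both cases Lemma \ref{ell} gives the required bound.

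\step{One more time derivative}
Let $3\leq m\leq k$ and assume $(A_{m-1})$, so that $\|u\|_{Z^{m-1}}$ is controlled. We prove $(A_m)$. Call $f$ \emph{negligible} if
\[
\|f(0)\|_{L^2}\leq C_0\Dc,\qquad \|\del_tf\|_{Y^0}\leq C_R\bigl(\Sc+\|u\|_{Z^{m-1}}\bigr),
\]
and write $\equiv$ for equality up to negligible terms. Such terms are controlled in $Y^0$. The functions
\[
X^{(j)}\ \ (j\leq m),\qquad \del G^{(j)}\ \ (j\leq m-2),\qquad \cf^{(i)}\del u^{(j)}\ \ (i,j\leq m-2,\ i+j\leq m-1)
\]
are negligible, as are their multiples by $\cf$. To see this for the last of them, note that one time derivative produces terms $\cf^{(i)}\del u^{(j)}$ with $i,j\leq m-1$ and $i+j\leq m$. The two factors lie in $H^{(N-1-\max(i,1))/2}$ and $H^{(m-1-j)/2}$. These exponents are non-negative, and their sum is at least $(N-2)/2>n/2$, so the product is in $L^2$. The initial values are bounded in the same way, using only the $Y^{N-2}$ norm of $\cf$.

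Let $\theta=\omega^{(m-3)}\in Z^0$, and put
\[
r_1=\del\theta-q\,\del u^{(m-1)},\qquad r_2=\Fc^{(m-1)}-bq\,\del u^{(m-1)}.
\]
Differentiating \eqref{expand} $m-3$ times gives
\begin{equation}\label{rem12}
r_1\equiv r_2\equiv0,\qquad \del_tr_1\equiv\cf\,\del u^{(m-1)},\qquad \del_tr_2\equiv\cf\,\del u^{(m-1)} .
\end{equation}
Since $\del u^{(m-1)}\equiv q^{-1}\del\theta$, it follows that $\del_t(r_2-br_1)=\cf\,\del\theta+f$ with $f$ negligible. For this fixed $\cf$ and $f$, we therefore have $\Fc^{(m-1)}=\Phi[\theta]$, where
\[
\Phi[\vartheta]=b\,\del\vartheta+(r_2-br_1)(0)+\int_0^t(\cf\,\del\vartheta+f).
\]
The equation $\Pi^{(m-2)}=\Lambda^{(m-2)}$ says that $\theta$ is a weak solution with flux $\Phi[\theta]$, source $F^{(m-1)}$ and data $(\mathring\omega_{[m-3]},\mathring\Lambda_{[m-2]})$.

We now solve the differentiated problem. For $\eta\in Z^0$, write $\tilde\theta=\mathring\omega_{[m-3]}+\int_0^t\eta$. Lemma \ref{weaklem} gives a weak solution $\eta$ with flux
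\[
\del_t\Phi[\tilde\theta]=b\,\del\eta+(\del_tb+\cf)\,\del\tilde\theta+f,
\]
source $F^{(m)}$ and data $(\mathring\omega_{[m-2]},\mathring\Lambda_{[m-1]})$. The left side of \eqref{energy} is again controlled. The values $r_1(0)$ and $r_2(0)$ involve only $u_{[0]},\dots,u_{[m-1]}$, so $\Phi[\tilde\theta](0)=\mathring\Fc_{[m-1]}$. Hence \eqref{weak} for $\eta$ becomes
\[
-\ip{\del_t\Phi^0[\tilde\theta]}{\varphi}+\ipb{P\del_t^2\tilde\theta}{\varphi}=-\ip{\Phi^I[\tilde\theta]}{\del_I\varphi}-\ip{F^{(m-1)}}{\varphi}.
\]
Integrating once more shows that $\tilde\theta$ is a weak solution with flux $\Phi[\tilde\theta]$, source $F^{(m-1)}$ and data $(\mathring\omega_{[m-3]},\mathring\Pi_{[m-2]})$. Since $\mathring\Pi_{[m-2]}=\mathring\Lambda_{[m-2]}$, the uniqueness in Lemma \ref{weaklem} gives $\tilde\theta=\theta$.

Thus $\omega^{(m-2)}=\eta$. This controls $P\omega^{(m-1)}$ on the boundary, and gives $u_{[m]}=\mathring u_{[m]}$. Differentiating $q\,\del u^{(m-1)}=\del\theta-r_1$ and using \eqref{rem12} controls $\|u^{(m)}\|_{Z^0}$. So $(A_m)$ holds. By induction we reach $(A_k)$, and the elliptic estimates complete the proof.
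\end{proof}

\end{document}
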